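\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cU}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{An elementary proof that \cstar-tensor norms are not definable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Sinclair proved that the minimal and maximal tensor norms fail to be uniformly definable in the continuous logic of \cstar-algebras. They used a theorem of Kirchberg on exactness for the first norm and a theorem of Pisier on the lifting property for the second. We give one elementary proof for both norms, based on a count of closed walks in a tree and an induction on formulae. It shows that definability already fails for sums of three elementary tensors over finite-dimensional algebras, and that it fails inside particular algebras such as $\mathcal O_2\oplus\mathcal O_2$. The same matrices show that a \cstar-algebra which is not subhomogeneous has neither of the two ultrapower properties introduced by Goldbring and Sinclair.
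\end{abstract}

\maketitle

\section{Introduction}

To compute the minimal or maximal norm of a tensor $\sum_{i=1}^n a_i\otimes b_i$ over a \cstar-algebra $A$, one normally leaves $A$ and passes to its representations. Could one instead stay inside $A$, using only its algebraic operations, its norm, and suprema and infima over its unit ball? In the terminology of continuous model theory, this asks whether the tensor norms are \emph{definable}. The question was raised by Goldbring and Sinclair \cite{GS}, whose main theorem says that no such recipe works for all $A$:

\begin{theorem}[Goldbring--Sinclair]
Neither $\|\cdot\|_{\min}$ nor $\|\cdot\|_{\max}$ is uniformly definable over the class of all \cstar-algebras.
\end{theorem}

Their proof, which is the only earlier one that we know of, goes through ultrapowers. If $\|\cdot\|_\alpha$ were uniformly definable, then $A^\cU\otimes_\alpha A^\cU$ would always sit isometrically in $(A\otimes_\alpha A)^\cU$, a condition on $A$ that they call \emph{property $\alpha$-$\cU$}. They refute this separately for the two norms. For the minimal norm, they apply Kirchberg's ultraproduct characterization of exactness to a nonexact algebra. For the maximal norm, they refine Pisier's characterization of the lifting property \cite{pisierLP} and apply it to an algebra built from a group whose full \cstar-algebra fails that property.

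The purpose of this note is to give a direct proof that needs none of these tools, not even ultrapowers. The obstruction turns out to be present in finite-dimensional algebras, where the two norms agree, so one argument covers both.

\begin{theorem}
Let $n\geq 3$. No formula approximates $\|\sum_{i=1}^n a_i\otimes b_i\|$, uniformly over contractions in finite-dimensional \cstar-algebras, with an error smaller than
$$\frac n2-\sqrt{n-1}.$$
\end{theorem}

The displayed number is positive, so the theorem of Goldbring and Sinclair follows. For comparison, the constant formula $n/2$ has error $n/2$. Thus, to leading order in $n$, no formula does better than a constant.

Here is the idea. Put $\vec a$ in the first summand of $M_k\oplus M_N$ and $\vec b$ in the second. Up to a small error, a formula sees only which of finitely many ``colors'' the tuple $\vec a$ has. So if the norm were definable, a finite list of matrix tuples could stand in for all possible $\vec a$. But given any finite list, one can find $\vec a$ and $\vec b$ for which the norm is almost $n$, and drops to at most about $2\sqrt{n-1}$ when $\vec a$ is replaced by a member of the list. The complete proof is in Section \ref{sec:global}.

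Both halves of this argument have well-known sources. The coloring is the simplest case of the Feferman--Vaught method \cite{FV}, which was extended to metric structures by Ghasemi \cite{ghasemi}. The matrix estimate is a concrete form of Pisier's lower bound $n/(2\sqrt{n-1})$ for the exactness constant of $\ell_1^n$ with its maximal operator space structure \cite[Theorems 7 and 8]{pisierexact}. That bound builds on Wassermann's use of finite quotients of free groups \cite{wassermann}, and the number $2\sqrt{n-1}$ is Kesten's \cite{kesten}. We obtain the form that we need by counting dimensions, in place of operator space duality. Playing a compactness argument against such matrix tuples is also familiar from the work of Junge and Pisier on $B(H)\odot B(H)$; see \cite{JP,pisierremarks}. Our contribution is to see that elementary versions of these ideas suffice for undefinability.

The proof also bears on the ``local'' question from \cite{GS}, in which the algebra is fixed. The local results there exclude definitions that are computable and of restricted quantifier complexity. For a different class of algebras, we can exclude all definitions:

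\begin{theorem}
If $B$ contains a copy of every matrix algebra, then neither tensor norm is definable in $B\oplus B$.
\end{theorem}

Finally, although the proof no longer needs algebras without property $\alpha$-$\cU$, the same matrices supply many of them:

\begin{theorem}
If $A$ is not subhomogeneous and $\cU$ is a nonprincipal ultrafilter on a countable set, then $A$ has neither property $\min$-$\cU$ nor property $\max$-$\cU$.
\end{theorem}

This covers the examples in \cite[Section 3]{GS}, as well as nuclear algebras such as the compact operators. We do not revisit the computability results of \cite{GS}.

Sections 2--4 require only linear algebra and the definitions recalled below. Section 5 also uses a few textbook facts, which are stated there. For background, see \cite{BO} on tensor products and \cite{munster} on the model theory of \cstar-algebras.

\section{Preliminaries}

\subsection{Tensor products}

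We write $A_1$ for the closed unit ball of a \cstar-algebra $A$, $M_k$ for the complex $k\times k$ matrices, and $\tr$ for the normalized trace on a matrix algebra. On the algebraic tensor product $A\odot B$, the norm $\|\cdot\|_{\min}$ comes from the tensor product of faithful representations of $A$ and $B$, while $\|\cdot\|_{\max}$ is the supremum over all representations of $A\odot B$. For $\alpha\in\{\min,\max\}$ and $\vec a,\vec b\in A_1^n$, we follow \cite{GS} and set
$$P^\alpha_{A,n}(\vec a,\vec b):=\left\|\sum_{i=1}^n a_i\otimes b_i\right\|_{A\otimes_\alpha A}.$$
If $\vec a$ lies in a copy of $M_k$ inside $A$ and $\vec b$ lies in a copy of $M_N$ inside $A$, then
\begin{equation}\label{eq:matrix}
P^\alpha_{A,n}(\vec a,\vec b)=\left\|\sum_{i=1}^n a_i\otimes b_i\right\|_{B(\mathbb C^k\otimes\mathbb C^N)}
\end{equation}
for either $\alpha$, because $M_k\odot M_N\cong M_{kN}$ has only one \cstar-norm.

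\subsection{Model-theoretic definability}

\textbf{Formulae} are built from the atomic formulae $\|q(\vec x)\|$, with $q$ a $*$-polynomial, by applying continuous functions $\mathbb R^l\to\mathbb R$ and the quantifiers $\sup_y$ and $\inf_y$. All variables range over the unit ball. By induction, each formula takes its values in a bounded interval that does not depend on the algebra. (If one prefers to work with unital algebras, $q$ may have a constant term; this changes nothing below.)

The norm $\|\cdot\|_\alpha$ is \textbf{uniformly definable} over a class $\mathcal C$ of \cstar-algebras if, for all $n$ and all $\epsilon>0$, there is a formula $\varphi(\vec x,\vec y)$ such that
$$\left|P^\alpha_{A,n}(\vec a,\vec b)-\varphi^A(\vec a,\vec b)\right|\leq\epsilon\quad\text{for all }A\in\mathcal C\text{ and }\vec a,\vec b\in A_1^n.$$
When $\mathcal C$ is the class of models of a theory $T$, this is the \textbf{$T$-definability} of \cite{GS}, since the $T$-formulae used there are the uniform limits of formulae. When $\mathcal C=\{A\}$, we say that the norm is \textbf{definable in $A$}.

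\section{The global case}\label{sec:global}

\subsection{Formulae in direct sums}

For $m$-tuples $\vec a$ from $A$ and $\vec b$ from $B$, let $\vec a\oplus\vec b$ be the tuple $(a_i\oplus b_i)_{i=1}^m$ from $A\oplus B$.

\begin{lemma}\label{coloring}
Let $\varphi$ be a formula in $m$ variables and let $\epsilon>0$. The pairs $(A,\vec a)$, where $A$ is a \cstar-algebra and $\vec a\in A_1^m$, can be colored with finitely many colors so that, whenever $(A,\vec a)$ and $(A',\vec a')$ have the same color,
$$\left|\varphi^{A\oplus B}(\vec a\oplus\vec b)-\varphi^{A'\oplus B}(\vec a'\oplus\vec b)\right|\leq\epsilon$$
for all \cstar-algebras $B$ and all $\vec b\in B_1^m$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. If $\varphi=\|q(\vec x)\|$, color $(A,\vec a)$ by the integer part of $\|q(\vec a)\|/\epsilon$. This works because $\|q(\vec a\oplus\vec b)\|=\max(\|q(\vec a)\|,\|q(\vec b)\|)$.

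If $\varphi=f(\varphi_1,\ldots,\varphi_l)$, color a pair by the list of its colors for $\varphi_1,\ldots,\varphi_l$, taken with a sufficiently small tolerance. This works because $f$ is uniformly continuous on bounded sets.

If $\varphi$ is $\sup_y\psi(\vec x,y)$ or $\inf_y\psi(\vec x,y)$, take a coloring for $\psi$ and $\epsilon$, and color $(A,\vec a)$ by the \emph{set} of colors of the pairs $(A,(\vec a,c))$ with $c\in A_1$. Suppose that $(A',\vec a')$ receives the same set. Given $c\oplus d$ in $(A\oplus B)_1=A_1\times B_1$, choose $c'\in A_1'$ so that $(A,(\vec a,c))$ and $(A',(\vec a',c'))$ have the same color. The values of $\psi$ at $(\vec a\oplus\vec b,c\oplus d)$ and $(\vec a'\oplus\vec b,c'\oplus d)$ then differ by at most $\epsilon$. The same holds with $A$ and $A'$ exchanged, so the two suprema differ by at most $\epsilon$, as do the two infima.
\end{proof}

\subsection{A matrix estimate}

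From now on, fix $n\geq3$ and set
$$\kappa:=2\sqrt{n-1}<n.$$
Let $\Gamma:=\langle s_1,\ldots,s_n\mid s_1^2=\cdots=s_n^2=e\rangle$. Its Cayley graph is the $n$-regular tree. The following lemma is classical.

\begin{lemma}\label{tree}
Let $r\geq1$.
\begin{enumerate}
\item At most $\kappa^{2r}$ sequences $(i_1,\ldots,i_{2r})$ satisfy $s_{i_1}\cdots s_{i_{2r}}=e$.
\item There is a representation $\pi_r$ of $\Gamma$ by finite permutation matrices such that $\tr\pi_r(g)=0$ for every $g\neq e$ of length at most $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These sequences are the closed walks of length $2r$ from $e$ in the tree. Orient all edges toward a fixed end, so that each vertex has one outgoing edge and $n-1$ incoming edges. A closed walk in a tree crosses each edge equally often in both directions. Hence $r$ of its steps follow the orientation, with one choice each, and $r$ oppose it, with $n-1$ choices each. This leaves at most $\binom{2r}{r}(n-1)^r\leq\kappa^{2r}$ walks.

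(2) Let $X\subseteq\Gamma$ be the set of elements of length at most $2r$. Let $s_i$ act on $X$ by the involution that sends $x$ to $s_ix$ if $s_ix\in X$, and fixes $x$ otherwise. This defines a homomorphism from $\Gamma$ to the finite group $\operatorname{Sym}(X)$. Each $g\in X$ sends $e$ to $g$, as one sees from its reduced word, so its image is nontrivial if $g\neq e$. Now compose with the left regular representation of $\operatorname{Sym}(X)$.
\end{proof}

\begin{lemma}\label{estimate}
Let $v_1,\ldots,v_n\in M_k$ be contractions and let $\epsilon>0$. For every sufficiently large $r$, writing $u_i:=\pi_r(s_i)\in M_N$, there is a projection $p\in M_N$ with $\tr p\geq1-\epsilon$ such that
$$\left\|\sum_{i=1}^n v_i\otimes u_ip\right\|\leq\kappa+\epsilon\qquad\text{and}\qquad\left\|\sum_{i=1}^n u_i\otimes u_ip\right\|\geq n(1-\epsilon).$$
\end{lemma}

\begin{proof}
Take any $r$ with $k^2(\kappa/(\kappa+\epsilon))^{2r}\leq\epsilon$, and set $S:=\sum_i v_i\otimes u_i$. The $u_i$ are self-adjoint, so Lemma \ref{tree} gives
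$$\tr\big((S^*S)^r\big)=\sum_{i_1,\ldots,i_{2r}}\tr(v_{i_1}^*v_{i_2}\cdots v_{i_{2r-1}}^*v_{i_{2r}})\,\tr\pi_r(s_{i_1}\cdots s_{i_{2r}})\leq\kappa^{2r}.$$
Let $E\subseteq\mathbb C^k\otimes\mathbb C^N$ be spanned by the eigenvectors of $S^*S$ with eigenvalue greater than $(\kappa+\epsilon)^2$. The trace bound shows that
$$\dim E\leq kN\left(\frac{\kappa}{\kappa+\epsilon}\right)^{2r}\leq\frac{\epsilon N}{k}.$$
Each vector in a basis of $E$ has $k$ components in $\mathbb C^N$. Let $W$ be the span of all these components, so that $E\subseteq\mathbb C^k\otimes W$ and $\dim W\leq\epsilon N$. Let $p$ be the projection onto $W^\perp$. Then $\tr p\geq1-\epsilon$, and the range of $1\otimes p$ lies in $E^\perp$. Hence $\|S(1\otimes p)\|\leq\kappa+\epsilon$, which is the first inequality.

For the second, let $\xi:=N^{-1/2}\sum_{t=1}^N e_t\otimes e_t$. Each $u_i$ is a permutation matrix, so the unitary $u_i\otimes u_i$ fixes the unit vector $\xi$. Therefore
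\[
\left\langle\sum_{i=1}^n(u_i\otimes u_ip)\xi,\xi\right\rangle=n\langle(1\otimes p)\xi,\xi\rangle=n\tr p\geq n(1-\epsilon).\qedhere
\]
\end{proof}

\subsection{The minimal and maximal tensor norms}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\alpha\in\{\min,\max\}$. Suppose that a formula $\varphi(\vec x,\vec y)$ satisfies $|P^\alpha_{A,n}-\varphi^A|\leq\delta$ on $A_1^{2n}$ for every algebra of the form $A=M_k\oplus M_N$. Then $\delta\geq(n-\kappa)/2$. In particular, $\|\cdot\|_\alpha$ is not uniformly definable over the finite-dimensional \cstar-algebras, and hence not over all \cstar-algebras.
\end{thm}

\begin{proof}
For $n$-tuples of contractions $\vec v$ from $M_k$ and $\vec b$ from $M_N$, set
$$F(\vec v,\vec b):=\varphi^{M_k\oplus M_N}(\vec v\oplus\vec 0,\ \vec 0\oplus\vec b).$$
By \eqref{eq:matrix}, this is within $\delta$ of $\|\sum_i v_i\otimes b_i\|$.

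Fix $\epsilon>0$, and give each tuple $\vec v$, of any matrix size $k$, the color that Lemma \ref{coloring} assigns to $(M_k,(\vec v,\vec 0))$. Choose one representative of each color that occurs. Apply Lemma \ref{estimate} to the block diagonal sum of these finitely many representatives, obtaining $\vec u$ and $p$, and set $b_i:=u_ip$. The upper bound in that lemma holds for each block, and in particular for the representative $\vec v$ that has the same color as $\vec u$. Thus
$$n(1-\epsilon)-\delta\leq F(\vec u,\vec b)\leq F(\vec v,\vec b)+\epsilon\leq\kappa+\delta+2\epsilon.$$
Letting $\epsilon\to0$ gives $2\delta\geq n-\kappa$.
\end{proof}

\section{The local case}

The preceding proof can be carried out inside a single algebra.

\begin{thm}\label{local}
Suppose that $B$ contains a copy of $M_k$, not necessarily unital, for every $k$. Then neither $\|\cdot\|_{\min}$ nor $\|\cdot\|_{\max}$ is definable in $B\oplus B$.
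\end{thm}

\begin{proof}
Fix a copy of each $M_k$ in $B$, and suppose that $\varphi$ is within $\delta$ of $P^\alpha_{B\oplus B,n}$. Define $F$ as in the proof of Theorem \ref{main}, but evaluate $\varphi$ in $B\oplus B$, and give $\vec v$ the color of $(B,(\vec v,\vec 0))$. Since \eqref{eq:matrix} still applies, the same inequalities give $2\delta\geq n-\kappa$.
\end{proof}

For example, $B$ may be $K(\ell^2)$, $B(\ell^2)$, or the Cuntz algebra $\mathcal O_2$. The direct sum is what prevents a formula from comparing $\vec a$ with $\vec b$, so the argument says nothing about $\mathcal O_2$ itself. We do not know the answer to the following:

\begin{question}
Is there a simple infinite-dimensional \cstar-algebra in which one of the two tensor norms is definable?
\end{question}

\section{Ultrapowers and tensor products}

Let $\cU$ be a nonprincipal ultrafilter on a countable set, which we identify with $\{1,2,\ldots\}$. In the terminology of \cite{GS}, $A$ has \textbf{property $\alpha$-$\cU$} if the natural map $A^\cU\odot A^\cU\to(A\otimes_\alpha A)^\cU$ is isometric for $\|\cdot\|_\alpha$. In other words,
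\begin{equation}\label{eq:ultra}
P^\alpha_{A^\cU,m}\big((\vec x^j)_\cU,(\vec y^j)_\cU\big)=\lim_{j\to\cU}P^\alpha_{A,m}(\vec x^j,\vec y^j)
\end{equation}
for all $m$ and all $\vec x^j,\vec y^j\in A_1^m$. Recall also that $A$ is \textbf{subhomogeneous} if there is a finite bound on the dimensions of its irreducible representations.

\subsection{Preliminaries on completely positive maps}

We abbreviate ``contractive completely positive'' to ccp. We need four standard results: see \cite[Theorem 5.2.2]{murphy} for the first and \cite[Theorem C.3, Theorem 3.5.3, Lemma 1.5.11]{BO} for the others.

\begin{fact}\label{facts}
\leavevmode
\begin{enumerate}
\item (Kadison) If $\sigma:A\to B(H)$ is irreducible, $q\in B(H)$ is a finite-rank projection, and $h\in B(H)$ is self-adjoint, then $\sigma(a)q=hq$ for some self-adjoint $a\in A$.
\item (Choi--Effros) A $*$-homomorphism from a \cstar-algebra onto $M_N$ has a ccp right inverse.
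\item The tensor product of two ccp maps is contractive for the minimal norms, and also for the maximal norms.
\item A von Neumann algebra with a faithful normal tracial state has a conditional expectation onto each of its von Neumann subalgebras.
\end{enumerate}
\end{fact}

The next lemma is also well known.

\begin{lemma}\label{copies}
If $A$ is not subhomogeneous, then for each $N$ there are ccp maps $\psi_N:M_N\to A$ and $\rho_N:A\to M_N$ with $\rho_N\circ\psi_N=\id$.
\end{lemma}

\begin{proof}
Take an irreducible representation $\sigma:A\to B(H)$ with $\dim H\geq N$ and a projection $q$ of rank $N$. Set $\rho_N(a):=q\sigma(a)q\in qB(H)q\cong M_N$. This map is a $*$-homomorphism on the subalgebra $D:=\{a\in A:\sigma(a)q=q\sigma(a)\}$. For self-adjoint $h\in qB(H)q$, Fact \ref{facts}(1) gives a self-adjoint $a$ with $\sigma(a)q=h$, and taking adjoints shows that $a\in D$. Hence $\rho_N(D)=M_N$, and Fact \ref{facts}(2) provides $\psi_N$.
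\end{proof}

Fix an algebra $A$ that is not subhomogeneous. We use one sequence of tuples for both norms. Apply Lemma \ref{estimate} repeatedly, each time to the block diagonal sum of the tuples $\vec u$ already constructed (and to the zero tuple at the first step). This yields integers $r_j\geq j$, matrices $u_i^j:=\pi_{r_j}(s_i)\in M_{N_j}$, and projections $p_j\in M_{N_j}$ such that $\tr p_j\geq1-1/j$ and
\begin{equation}\label{eq:sequence}
\begin{aligned}
\Big\|\sum_{i=1}^n u_i^l\otimes u_i^jp_j\Big\|&\leq\kappa+\frac1j\quad\text{for }l<j,\\
\Big\|\sum_{i=1}^n u_i^j\otimes u_i^jp_j\Big\|&\geq n\Big(1-\frac1j\Big).
\end{aligned}
\end{equation}
Set $x_i^j:=\psi_{N_j}(u_i^j)$ and $y_i^j:=\psi_{N_j}(u_i^jp_j)$. By Lemma \ref{copies} and Fact \ref{facts}(3), for either $\alpha$ we have
\begin{equation}\label{eq:transfer}
P^\alpha_{A,n}(\vec x^l,\vec y^j)=\Big\|\sum_{i=1}^n u_i^l\otimes u_i^jp_j\Big\|.
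\end{equation}
Finally, define three tuples in $A^\cU$:
$$\vec x:=(\vec x^j)_\cU,\qquad\vec y:=(\vec y^j)_\cU,\qquad\vec z:=(\vec y^{j+1})_\cU.$$

\subsection{The minimal tensor norm}

\begin{thm}\label{minU}
If $A$ is not subhomogeneous, then $A$ fails property $\min$-$\cU$.
\end{thm}

\begin{proof}
By \eqref{eq:sequence} and \eqref{eq:transfer}, $\lim_{j\to\cU}P^{\min}_{A,n}(\vec x^j,\vec y^j)=n$. On the other hand, the maps $\psi_{N_l}$ induce a ccp map from the $\ell^\infty$-product $\prod_l M_{N_l}$ to $A^\cU$ that sends $(u_i^l)_l$ to $x_i$. Representing this product block diagonally, and using $M_N(A^\cU)=M_N(A)^\cU$ for each fixed $N$, we obtain
\begin{align*}
P^{\min}_{A^\cU,n}(\vec x,\vec y)&\leq\Big\|\sum_i(u_i^l)_l\otimes y_i\Big\|_{\min}=\sup_l\Big\|\sum_i u_i^l\otimes y_i\Big\|\\
&=\sup_l\lim_{j\to\cU}\Big\|\sum_i u_i^l\otimes y_i^j\Big\|\leq\kappa.
\end{align*}
Since $\kappa<n$, equation \eqref{eq:ultra} fails.
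\end{proof}

\subsection{The maximal tensor norm}

Here we shift the index by one, and \eqref{eq:ultra} fails in the opposite direction. The lower bound adapts the proof of \cite[Theorem 5]{pisierremarks}.

\begin{thm}\label{maxU}
If $A$ is not subhomogeneous, then $A$ fails property $\max$-$\cU$.
\end{thm}

\begin{proof}
By \eqref{eq:sequence} and \eqref{eq:transfer}, $\lim_{j\to\cU}P^{\max}_{A,n}(\vec x^j,\vec y^{j+1})\leq\kappa$. It therefore suffices to show that $P^{\max}_{A^\cU,n}(\vec x,\vec z)\geq n$.

Let $\lambda$ be the left regular representation of $\Gamma$, let $L(\Gamma):=\lambda(\Gamma)''$, and let $M$ be the tracial ultraproduct of the algebras $M_{N_j}$. For $g\neq e$, the unitary $(\pi_{r_j}(g))_\cU\in M$ has trace zero. These unitaries thus generate a copy of $L(\Gamma)$ in which $(u_i^j)_\cU=\lambda(s_i)$. Compose the map $A^\cU\to M$ induced by the $\rho_{N_j}$ with a conditional expectation onto this copy. The result is a ccp map $A^\cU\to L(\Gamma)$ sending $x_i$ to $\lambda(s_i)$.

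The same construction with $j+1$ in place of $j$ gives a ccp map $A^\cU\to L(\Gamma)$ sending $z_i$ to $\lambda(s_i)$, because $\tr p_{j+1}\to1$ and so $(p_{j+1})_\cU=1$ in the tracial ultraproduct.

Let $V$ be the unitary $\delta_g\mapsto\delta_{g^{-1}}$ on $\ell^2(\Gamma)$. Then $VL(\Gamma)V$ commutes with $L(\Gamma)$, and each $\lambda(s_i)V\lambda(s_i)V$ fixes $\delta_e$. By Fact \ref{facts}(3),
\begin{align*}
P^{\max}_{A^\cU,n}(\vec x,\vec z)&\geq\Big\|\sum_i\lambda(s_i)\otimes\lambda(s_i)\Big\|_{L(\Gamma)\otimes_{\max}L(\Gamma)}\\
&\geq\Big\|\sum_i\lambda(s_i)V\lambda(s_i)V\delta_e\Big\|=n.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{theories}
If a theory $T$ of \cstar-algebras has a model that is not subhomogeneous, then neither tensor norm is $T$-definable.
\end{cor}

\begin{proof}
By \L o\'s's theorem, ultrapowers of models of $T$ are models of $T$, and every formula satisfies the analogue of \eqref{eq:ultra}. That identity passes to uniform limits. So if $\|\cdot\|_\alpha$ were $T$-definable, every model of $T$ would have property $\alpha$-$\cU$, contrary to Theorem \ref{minU} or Theorem \ref{maxU}.
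\end{proof}

For the minimal norm, this corollary and its converse are due to Goldbring and Sinclair \cite[Corollary 3.12]{GS}. Their converse, which we have not used above, shows that the results of this section are sharp. Indeed, subhomogeneous algebras are nuclear, so it applies equally to the maximal norm. It follows that $\|\cdot\|_{\max}$ is $T$-definable exactly when all models of $T$ are subhomogeneous, and that each of the properties $\min$-$\cU$ and $\max$-$\cU$ is equivalent to subhomogeneity. In particular, neither property depends on $\cU$, which answers \cite[Questions 3.4 and 3.16]{GS} for ultrafilters on countable sets.

\end{document}
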